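\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Growth of Fourier coefficients and cuspidality]{Quaternionic modular forms with small Fourier coefficients and a criterion for cuspidality}
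\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the cusp forms among quaternionic modular forms by the size of their non-degenerate Fourier coefficients.
The result holds at every level for the group attached to any positive definite cubic norm structure $J$, and so covers $G_2$, $F_4$, $E_6$, $E_7$, $E_8$ and $\Spin(4,n)$.
In particular, the Hecke bound implies cuspidality in all weights $\ell\geq\dim J+2$.
Eisenstein series show that the exponent in our criterion is best possible.
\end{abstract}

\maketitle

\section{Introduction}

This paper solves Kohnen's problem for quaternionic modular forms.
The problem asks whether a modular form whose Fourier coefficients satisfy the Hecke bound has to be a cusp form.
For elliptic modular forms it goes back to \cite{Ko}.
Kohnen and Martin \cite{KoM} treated Siegel modular forms of degree two, and higher degrees and levels were treated in \cite{BD1,BD2,BK}.

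Quaternionic modular forms have scalar Fourier coefficients by the work of Gan--Gross--Savin \cite{GGS}, Wallach \cite{Wa} and Pollack \cite{P1}, so the same question can be asked for them.
McGlade \cite[Theorem 1.4]{Mc} recently answered it for the split group $\Spin(4,4)$, in level one and weight $\ell\geq5$.
He points out that his proof relies on a special feature of $D_4$ and does not directly extend to other Dynkin types.
As far as we know, no other case has been settled.

We fix the notation needed for the statements.
Let $J$ be a cubic norm structure over $\Q$ of dimension $d$, with norm $\N$ and positive definite trace form.
Let $G$ be the simply connected quaternionic group attached to $J$.
The main examples are
\[
\begin{array}{c|ccccccc}
G & G_2 & D_4 & F_4 & E_6 & E_7 & E_8 & \Spin(4,n)\\ \hline
d & 1 & 3 & 6 & 9 & 15 & 27 & n-1
\end{array}
\]
A quaternionic modular form $\varphi$ on $G$ has Fourier coefficients $A_\varphi(B,g)\in\C$ along the Heisenberg parabolic subgroup.
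They are indexed by $g\in G(\A_\fin)$ and by the non-zero elements $B=(a,b,c,n)$ of $W=\Q\oplus J\oplus J\oplus\Q$.
We write $Q$ for Freudenthal's quartic form on $W$.
In the estimates below, $g$ is fixed and $|Q(B)|$ tends to infinity.
There is no restriction on the level.

\begin{thm}[Theorem \ref{main}]\label{intro_main}
Let $\varphi$ be a quaternionic modular form of weight $\ell$, where $\ell\geq2$ and $\ell>d/2$.
If
\[
A_\varphi(B,g)=o\bigl(|Q(B)|^{\ell-d/2}\bigr)\qquad\text{for every } g\in G(\A_\fin),
\]
then $\varphi$ is cuspidal.
The converse holds when $\ell\geq d+1$.
\end{thm}

The weights $\ell\geq d+1$ are those of the quaternionic discrete series \cite{GW}.
The answer to Kohnen's problem follows at once.

\begin{cor}[Corollary \ref{hecke}]\label{intro_hecke}
For a quaternionic modular form $\varphi$ of weight $\ell\geq d+2$, the following are equivalent.
\begin{enumerate}
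\item $\varphi$ is cuspidal.
\item $A_\varphi(B,g)=O(|Q(B)|^{(\ell+1)/2})$ for every $g$.
\item $A_\varphi(B,g)=O(|Q(B)|^{(\ell+1)/2+\epsilon})$ for every $g$ and every $\epsilon>0$.
\end{enumerate}
\end{cor}

For $D_4$ this is McGlade's range $\ell\geq5$.
For $G_2,F_4,E_6,E_7,E_8$ the range starts at $\ell=3,8,11,17,29$.
By the next result, $o$ cannot be replaced by $O$ in Theorem \ref{intro_main}, and Corollary \ref{intro_hecke} fails in weight $d+1$.

\begin{thm}[Theorem \ref{sharp}]
For every $\ell\geq d+2$ there is a non-cuspidal form of weight $\ell$ with $A_\varphi(B,g)=O(|Q(B)|^{\ell-d/2})$ for all $g$.
For $\ell=d+1$ there is a non-cuspidal form which satisfies condition (3) of Corollary \ref{intro_hecke}.
\end{thm}

In smaller weights we obtain a characterization by averaging along lines in $W$.
We call $J$ \emph{almost anisotropic} if $J=\Q\times J_0$ with $\N(s,y)=s\,q(y)$ for an anisotropic quadratic form $q$.
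This happens only for the groups $\Spin(4,n)$ of Witt index three, and then $n\leq6$.

\begin{thm}[Theorem \ref{lines}]
Suppose that $J$ is not almost anisotropic, that $\ell\geq2$ and that $\ell>d/2$.
Put $k=\ell+1-d/2$.
Then a form $\varphi$ of weight $\ell$ is cuspidal if and only if
\[
\sum_{|n|\leq X}|A_\varphi((0,b,c,n),g)|=o(X^{k})
\]
for all $g$ and all $b,c\in J$ with $\N(b)\neq0$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item For a given level, only finitely many $g$ need to be tested. They play the role of the cusps. A single cusp is not enough in general; see Remark \ref{one_cusp}.
\item For $D_4$ and level one, McGlade shows that the primitive $B$ suffice. We do not consider this refinement. We also do not decide whether the Hecke bound without $\epsilon$ implies cuspidality in weight $d+1$.
\end{enumerate}
\end{rem}

The proof compares the two ends of a geodesic in a long root $\SL_2$.
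This is done for Fourier--Jacobi coefficients of every non-zero index, including the degenerate ones, and it removes the degenerate Fourier coefficients of $\varphi$ one rank at a time.
An intertwining operator for $\SL_2$ then removes the constant term.

Several ingredients have antecedents.
Fourier--Jacobi coefficients were applied to this problem in \cite{KoM,Mc}, and letting the imaginary part tend to zero is the method of \cite{BK}.
For cusp forms and non-degenerate index, Pollack \cite[Theorem 1.2]{P3} showed that our Fourier--Jacobi coefficients give holomorphic modular forms of weight $k$.
This explains the exponents, although we do not use holomorphy.
Writing constant terms as sums of degenerate coefficients, and exploiting their additional invariance, is a technique from the theory of holomorphic and nearly holomorphic forms; see \cite{We} and \cite[\S5]{Ho}.
Finally, for groups of rational rank four, McGlade \cite[Theorem 1.5]{Mc} proved that a form with vanishing Heisenberg constant term is cuspidal.
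Our argument is independent of that result.

\section{Basic properties of Fourier coefficients of quaternionic modular forms}

This section collects the facts on the Fourier expansion that we need.
For the structure theory we refer to \cite{P1} and to the summary in \cite[\S\S2--3]{P3}.

\subsection{Definition}

Write $x^\#$, $1$ and $(\,,\,)$ for the adjoint, the unit and the trace form of $J$.
Put $\tr x=(1,x)$ and $x\times y=(x+y)^\#-x^\#-y^\#$.
The trilinear form $(x\times y,z)$ is symmetric, and
\begin{gather*}
\N(x+y)=\N(x)+(x^\#,y)+(x,y^\#)+\N(y),\qquad (x^\#)^\#=\N(x)x,\\
(x,x^\#)=3\N(x),\qquad \tr(x\times y)=\tr x\,\tr y-(x,y).
\end{gather*}
Let $\Omega$ be the open self-dual cone of the Euclidean Jordan algebra $J_\R$.
Put $\cH=J_\R+i\Omega$ and $\bi=i\cdot1\in\cH$.

The Lie algebra $\g$ of $G$ is graded by a root system of type $G_2$.
Let $\alpha$ be the short simple root, $\beta$ the long simple root, and $\theta=3\alpha+2\beta$.
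The long root spaces are lines and the short ones are copies of $J$.
We write $U_\gamma=\exp\g_\gamma$, and $\SL_2^\beta$ for the group generated by $U_{\pm\beta}$.
Let $K$ be the maximal compact subgroup of $G(\R)$ chosen in \cite{P1}.
It meets $\SL_2^\beta(\R)$ in $\mathrm{SO}(2)$.

The Heisenberg parabolic subgroup $P=MU$ is the one defined by the coroot $\theta^\vee$.
The center of $U$ is $U_\theta$, and
\[
U/U_\theta\cong\g_\beta\oplus\g_{\alpha+\beta}\oplus\g_{2\alpha+\beta}\oplus\g_{3\alpha+\beta}.
\]
Let $\nu$ be the character of $P$ on $\g_\theta$.
The modulus character of $P$ is $|\nu|^{d+2}$.
Put $M^1=M\cap\ker\nu$ and $M^+=M^1(\R)\,\theta^\vee(\R_{>0})$.
The group $M^1(\R)$ is connected and generated by $U_{\pm\alpha}(\R)$, and $G(\R)=U(\R)M^+K$.

Let $W$ be the dual of $U/U_\theta$, with the right action $Bm=B\circ\mathrm{Ad}(m)$.
Let $X_\beta$ be the standard generator of $\g_\beta$, and let $u_\alpha\colon J\to U_\alpha$ be the parametrization for which $\mathrm{Ad}(u_\alpha(z))X_\beta$ is the vector $r_0(z)$ of \cite{P1}.
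We define the coordinates $B=(a,b,c,n)$ by
\[
p_B(z):=B\bigl(\mathrm{Ad}(u_\alpha(z))X_\beta\bigr)=a\N(z)+(b,z^\#)+(c,z)+n.
\]
Thus $a,b,c,n$ describe the restrictions of $B$ to $\g_{3\alpha+\beta},\g_{2\alpha+\beta},\g_{\alpha+\beta},\g_\beta$.
The quartic form
\[
Q(B)=(an-(b,c))^2+4a\N(c)+4n\N(b)-4(b^\#,c^\#)
\]
satisfies $Q(Bm)=\nu(m)^2Q(B)$.
We call $B$ degenerate if $Q(B)=0$.
The group $M^1$ also preserves the symplectic form $an'-(b,c')+(c,b')-na'$.

The group $M^1(\R)$ acts transitively on $\cH$, and the stabilizer of $\bi$ is $K\cap M^1(\R)$.
One has $p_{Bm}(z)=j(m,z)\,p_B(mz)$ with a nowhere vanishing holomorphic factor $j(m,z)$.
The translations $u_\alpha(x)$, an inversion $\iota\in M^1(\Q)$ and the coroot $\beta^\vee$ act by
\begin{equation}\label{action}
\begin{gathered}
p_{Bu_\alpha(x)}(z)=p_B(z+x),\qquad (a,b,c,n)\iota=(n,-c,b,-a),\\
(a,b,c,n)\beta^\vee(t)=(t^{-1}a,\,b,\,tc,\,t^2n).
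\end{gathered}
\end{equation}
Moreover $\iota U_\alpha\iota^{-1}=U_{-\alpha}$ and $\nu(\beta^\vee(t))=t$.

The Lie algebra of $K$ has a distinguished ideal $\mathfrak{su}_2$, through which $K$ acts on $\V_\ell=\mathrm{Sym}^{2\ell}(\C^2)$.
We fix an invariant Hermitian norm on $\V_\ell$.
A \emph{quaternionic modular form of weight $\ell\geq1$} is an automorphic form $\varphi\colon G(\Q)\bs G(\A)\to\V_\ell$ which satisfies $\varphi(g\kappa)=\kappa^{-1}\varphi(g)$ for $\kappa\in K$ and is annihilated by the Schmid operator $D_\ell$.
This operator has order one and commutes with left translations.

\subsection{Pollack's result}

Put
\[
\cC=\{B\in W_\R\mid p_B\text{ has no zero on }\cH\},\qquad \cC^+=\{B\in\cC\mid Q(B)\neq0\}.
\]
For $B\in W_\R$, let $S_B$ be the space of smooth functions $F\colon G(\R)\to\V_\ell$ of moderate growth such that $D_\ell F=0$ and $F(ug\kappa)=e^{2\pi iB(u)}\kappa^{-1}F(g)$ for $u\in U(\R)$ and $\kappa\in K$.

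\begin{thm}[\cite{P1}; see also \cite{Wa,P2}]\label{pollack}
There are a basis $v_{-\ell},\dots,v_\ell$ of $\V_\ell$ and a character $\omega$ of $K\cap M^1(\R)$ of infinite order, such that this group acts on $v_r$ by $\omega^r$ and the following hold.
\begin{enumerate}
\item Let $B\neq0$. If $B\notin\cC$, then $S_B=0$. If $B\in\cC$, then $S_B$ is spanned by a function $\cW_B$ which is given on $M^+$ by
\[
\cW_B(m)=\nu(m)^{\ell+1}\sum_{r=-\ell}^{\ell}(|\zeta|/\zeta)^rK_r(|\zeta|)\,v_r,\qquad \zeta=2\pi\,p_{Bm}(\bi).
\]
Here $K_r$ is the $K$-Bessel function.
\item On $M^+$, every $F\in S_0$ has the form
\[
F(m)=\nu(m)^{\ell+1}\bigl(\Phi_-(m)v_{-\ell}+c_Fv_0+\Phi_+(m)v_\ell\bigr)
\]
with a constant $c_F$. The function with $\Phi_\pm=0$ and $c_F=1$ belongs to $S_0$.
\end{enumerate}
\end{thm}

The formula in (1) gives
\begin{equation}\label{scaling}
\cW_B(mg)=\nu(m)^{\ell+1}\cW_{Bm}(g),\qquad m\in M^+,\ g\in G(\R).
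\end{equation}

Let $\psi$ be the standard character of $\Q\bs\A$, and write $[H]=H(\Q)\bs H(\A)$.
For a quaternionic modular form $\varphi$ and $B\in W$, put
\[
\varphi_B(g)=\int_{[U]}\varphi(ug)\,\psi(-B(u))\,du.
\]
The constant term of $\varphi$ along $U_\theta$ is $\sum_B\varphi_B$, and this series converges absolutely and locally uniformly.
For $B\neq0$ we define the Fourier coefficients by
\[
\varphi_B(g_\infty g_\fin)=A_\varphi(B,g_\fin)\,\cW_B(g_\infty),
\]
where both factors are taken to be zero if $B\notin\cC$.
We have
\begin{equation}\label{invariance}
\varphi_B(\gamma g)=\varphi_{B\gamma}(g)\quad(\gamma\in M(\Q)),\qquad A_\varphi(B,\gamma g_\fin)=A_\varphi(B\gamma,g_\fin)\quad(\gamma\in M^1(\Q)).
\end{equation}
Since $\varphi$ is fixed by an open compact subgroup of $G(\A_\fin)$, the function $A_\varphi(\,\cdot\,,g_\fin)$ is supported on a lattice and is invariant under an arithmetic subgroup of $M^1(\Q)$.

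\subsection{The cone $\cC$}

\begin{lem}\label{decay}
The set $\cC\cup\{0\}$ is closed.
For fixed $g\in G(\R)$ and $c_0>0$, there is $\delta>0$ such that
\[
\|\cW_B(g)\|\ll e^{-\delta\|B\|}\qquad\text{for }\|B\|\geq c_0.
\]
Moreover $\|\cW_B(1)\|\gg1$ on bounded subsets of $\cC$.
\end{lem}

\begin{proof}
Closedness follows from Hurwitz's theorem.
The unit vectors of $\cC$ therefore form a compact set, so $|p_B(\bi)|\asymp\|B\|$ on $\cC$.
Both estimates now follow from Theorem \ref{pollack} (1), (\ref{scaling}) and the Iwasawa decomposition.
\end{proof}

Let $b\neq0$.
The quadratic form $q_b(x)=(b,x^\#)$ is non-zero.
Let $J_b$ be the quotient of $J$ by its radical, and put $d_b=\dim J_b$.
If $\N(b)\neq0$, then $d_b=d$.
For $x\in J_b$ and a scalar $\Delta$, let $B_b(x,\Delta)$ be the element with polynomial $q_b(z+x)+\Delta$.
It is a translate of $B_b(0,\Delta)=(0,b,0,\Delta)$, and
\begin{equation}\label{Bb}
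Q(B_b(x,\Delta))=4\N(b)\Delta,\qquad B_b(x,\Delta)\beta^\vee(t)=B_b(tx,t^2\Delta).
\end{equation}
For fixed $b$ we have
\begin{equation}\label{Bb_norm}
\|B_b(x,\Delta)\|\gg1+\|x\|+|q_b(x)+\Delta|\gg1+\|x\|+|\Delta|^{1/2}.
\end{equation}

The next lemma is what allows us to work with degenerate indices $b$.

\begin{lem}\label{square}
If $B=(0,b,c,n)\in\cC$ and $b\neq0$, then $B=B_b(x,\Delta)$ for unique $x$ and $\Delta$.
They are rational when $B$ is rational.
\end{lem}

\begin{proof}
It suffices to prove that $(c,e)=0$ for every real vector $e$ in the radical of $q_b$, since we can then complete the square.
Choose $y\in\Omega$ outside the radical.
The function $x\mapsto\mathrm{Im}\,p_B(x+iy)=(b,x\times y)+(c,y)$ is affine and non-constant on $J_\R$.
Hence $p_B(z)$ is real at some point $z\in\cH$.
If $(c,e)\neq0$, then $p_B(z+se)=p_B(z)+s(c,e)$ vanishes for a real number $s$, which contradicts $B\in\cC$.
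\end{proof}

Put $B_0=(0,1,0,-1)$.
Part (1) of the following lemma is essentially contained in \cite[\S10]{P1}.

\begin{lem}\label{reduction}
\begin{enumerate}
\item The set $\cC^+$ is the $M^+$-orbit of $B_0$, and the stabilizer of $B_0$ is compact.
\item Let $L\subset W$ be a lattice, and let $\Gamma_M\subset M^1(\Q)$ be an arithmetic subgroup preserving $L$. There is a constant $C$ such that every $\Gamma_M$-orbit in $L\cap\cC^+$ contains an element $B=B_0m^{-1}$ with $m\in M^+$ and $\|m^{\pm1}\|\ll|Q(B)|^C$. In particular there are only finitely many orbits with bounded $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $\cC^+$ is not empty by \cite[\S10]{P1}.
Let $B\in\cC^+$.
If $a\neq0$, the cubic $p_B(s\cdot1)$ has a real zero, so a translation followed by $\iota$ makes $a=0$.
Then $b\neq0$ because $Q(B)\neq0$.
By Lemma \ref{square}, and since $\iota^2$ acts as $-1$, we may take $B=(0,b,0,\Delta)$ with $\Delta<0$ and $\N(b)\neq0$.
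The value $p_B(iy)=\Delta-(b,y^\#)$ is non-zero for all $y\in\Omega$.
By scaling $y$ we get $(b,y^\#)\geq0$, and hence $b\in\Omega$.
The linear automorphisms of $\Omega$, together with $\beta^\vee$ and $\theta^\vee$, now move $B$ to $B_0$.

If $m\in M^+$ fixes $B_0$, then $\nu(m)=1$.
So $m$ also fixes the Hamiltonian vector of $Q$ at $B_0$, which is a non-zero multiple of $B_1=(1,0,-1,0)$.
The polynomial of $B_1-iB_0$ is $\N(z-\bi)$, and its only zero of order three is $\bi$.
Thus $m$ fixes $\bi$ and lies in $K$.

(2) Write $Bh=R\,B_0$ with $h\in M^1(\R)$ and $R=|Q(B)/4|^{1/4}\gg1$.
Let $T$ be a maximal $\Q$-split torus of $M^1$.
By reduction theory \cite{Bo}, after moving $B$ in its orbit we have $h=\gamma\tau h'$.
Here $\gamma$ lies in a finite subset of $M^1(\Q)$, $\tau\in T(\R)^0$, and $h'$ lies in a compact set.
The element $B'=B\gamma$ lies in a fixed lattice and satisfies $\|B'\tau\|\ll R$.
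Hence $\mu(\tau)\ll R$ for every weight $\mu$ of $T$ which occurs in $B'$.

By (1) and Lemma \ref{decay}, the $M^1(\R)$-orbit of $B'$ is closed and has compact stabilizer.
The orbit map is therefore proper.
It follows that the weights of $B'$ lie in no closed half-space through the origin, since otherwise $B'$ would remain bounded along a ray in $T(\R)^0$.
There are only finitely many possible sets of weights, so $\|\log\tau\|\ll\log(2+R)$.
Take $m=h\,\theta^\vee(R^{-1})$.
\end{proof}

Let $B\in W\cap\cC^+$ and $Bm=B_0$ with $m\in M^+$.
By (\ref{scaling}) we have
\begin{equation}\label{normalize}
\varphi_B(mg_\fin)=A_\varphi(B,g_\fin)\,\nu(m)^{\ell+1}\,\cW_{B_0}(1),\qquad \nu(m)=2|Q(B)|^{-1/2}.
\end{equation}

\section{Rational orbits of degenerate characters}

Here we prove two algebraic lemmas on the normal forms of degenerate elements of $W$.
Write $B\sim B'$ if $B$ and $B'$ lie in the same $M(\Q)$-orbit.
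By (\ref{action}), every rational zero $x$ of $p_B$ gives
\begin{equation}\label{zero}
B\sim(0,-\nabla p_B(x),*,*),
\end{equation}
where $\nabla$ is the gradient with respect to the trace form.

\begin{lem}\label{a=0}
Every degenerate $B\in W$ is equivalent to an element with $a=0$.
\end{lem}

\begin{proof}
Suppose that $a\neq0$.
After translating and dividing by $a$, we have $p_B(z)=\N(z)+(c,z)+n$ with $n^2+4\N(c)=0$.
If $n=0$, then $0$ is a zero of $p_B$.
Otherwise $x=-4c^\#/n$ satisfies $\N(x)=-4n$ and $(c,x)=3n$, so it is a zero.
Apply (\ref{zero}).
\end{proof}

\begin{lem}\label{raise}
Let $B=(0,b,0,\Delta)\in W$ with $b\neq0$, $\N(b)=0$ and $\Delta\neq0$.
\begin{enumerate}
\item If $b^\#\neq0$, then $B\sim(0,b',*,*)$ with $\N(b')\neq0$.
\item If $b^\#=0$ and $J$ is not almost anisotropic, then $B\sim(0,b',*,*)$ with $b'^\#\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $c=b/\Delta$.
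The polynomial of $B\iota$ is $\Delta$ times $p(z)=\N(z)+(c,z)$, and $\nabla p(x)=x^\#+c$.
By (\ref{zero}), we have to find a suitable rational zero of $p$.
Note that a non-zero element $e$ with $e^\#=0$ satisfies $(\tr e)^2=(e,e)>0$.

(1) Put $e=c^\#$, so that $e^\#=0$ and $(c,e)=0$.
We have $p(1+se)=1+\tr c+s\tr e$.
Choose $s\in\Q$ for which $x=1+se$ is a zero.
Since $x^\#=1+s(1\times e)$ and $(1\times e,e)=0$, we get
\[
\N(x^\#+c)=\N(x)p(x)+(x^\#,e)=\tr e\neq0.
\]

(2) Here $c=\tau\varepsilon$, where $\tau=\tr c\neq0$ and $\varepsilon$ is an idempotent of trace one.
Let $J=\Q\varepsilon\oplus J_{1/2}\oplus J_0$ be the Peirce decomposition.
The quadratic representation of $1+(t-1)\varepsilon$ acts on the three summands by $t^2,t,1$, and it multiplies $\N$ by $t^2$.
Hence $\N(x)=(x^\#,\varepsilon)=0$ for $x\in J_{1/2}$.
For such $x$ we also have $(\varepsilon,x)=\tr x=0$.
Thus every non-zero $x\in J_{1/2}$ is a zero of $p$, and
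\[
\tr\bigl((x^\#+c)^\#\bigr)=\tr(x^\#\times c)=\tau\tr(x^\#)=-\tau(x,x)/2\neq0.
\]

Suppose now that $J_{1/2}=0$.
Then $\N(s\varepsilon+y)=s\,q(y)$ for a non-degenerate quadratic form $q$ on $J_0$, which is isotropic by hypothesis.
Choose $y\in J_0$ with $q(y)=-\tau$.
Then $x=\varepsilon+y$ is a zero of $p$.
We have $x^\#+c=\varepsilon\times y$, whose adjoint is $q(y)\varepsilon\neq0$.
\end{proof}

\section{Fourier coefficients of cusp forms and Main theorem}

We first bound the coefficients of cusp forms, and then formulate the main results.
From now on $k=\ell+1-d/2$.

\subsection{Estimates for cusp forms}

The Hecke bound itself follows from (\ref{normalize}) and the boundedness of cusp forms, as in \cite{GGS,Mc}.
We need the following refinements.

\begin{prop}\label{cusp}
Let $\varphi$ be a cusp form of weight $\ell$, and let $g\in G(\A_\fin)$.
\begin{enumerate}
\item $A_\varphi(B,g)=o(|Q(B)|^{(\ell+1)/2})$.
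\item If $\N(b)\neq0$ and $c\in J$, then $\sum_{|n|\leq X}|A_\varphi((0,b,c,n),g)|^2=O(X^k)$.
\end{enumerate}
\end{prop}

\begin{proof}
After a right translation we may take $g=1$.
Let $\Gamma\subset G(\Q)$ be the congruence subgroup defined by an open compact subgroup which fixes $\varphi$, and put $\Gamma_M=\Gamma\cap M^1(\Q)$.
Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_B\|\varphi_B(m)\|^2\leq\sup\|\varphi\|^2<\infty,\qquad m\in M^+.
\end{equation}

(1) Suppose the assertion is false.
By (\ref{normalize}) there are $\epsilon>0$, $B_j\in W\cap\cC^+$ and $m_j=\theta^\vee(t_j)h_j$ such that
\[
B_jm_j=B_0,\qquad t_j\to0,\qquad h_j\in M^1(\R),\qquad \|\varphi_{B_j}(m_j)\|\geq\epsilon.
\]
After passing to a subsequence, we are in one of two cases.

In the first case, $h_j$ leaves every compact subset of $\Gamma_M\bs M^1(\R)$.
Reduction theory provides unipotent elements $\gamma_j\in\Gamma_M\setminus\{1\}$ with $m_j^{-1}\gamma_jm_j\to1$.
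By Lemma \ref{reduction} (1), the elements $B_j\gamma_j^r$ with $r\geq1$ are distinct.
By (\ref{scaling}) and (\ref{invariance}),
\[
\varphi_{B_j\gamma_j^r}(m_j)=A_\varphi(B_j,1)\,\nu(m_j)^{\ell+1}\,\cW_{B_0}(m_j^{-1}\gamma_j^rm_j).
\]
For each fixed $r$, this vector has norm at least $\epsilon/2$ when $j$ is large.
This contradicts (\ref{bessel}).

In the second case, after changing $B_j$ and $m_j$ by elements of $\Gamma_M$, the sequence $h_j$ converges.
Let $X_\theta$ span $\g_\theta$, and put
\[
\varphi^Y(g)=\frac1Y\int_0^Y\varphi(g\exp(sX_\theta))\,ds.
\]
Since $M$ normalizes $U_\theta$, we have $\varphi_{B_j}(m_j)=(\varphi^Y)_{B_j}(m_j)$.
The function $\|\varphi^Y\|$ on $\Gamma\bs G(\R)$ is continuous and vanishes at infinity.
As $t\to0$, the expanding closed horospheres $\Gamma U(\R)\theta^\vee(t)$ become equidistributed with respect to the invariant probability measure \cite[\S2]{KM}.
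Therefore
\[
\epsilon\leq\int_{\Gamma\bs G(\R)}\|\varphi^Y(g)\|\,dg\qquad\text{for all }Y>0.
\]
The $U_\theta(\R)$-flow is ergodic by Moore's theorem, and $\varphi$ has mean zero.
By the mean ergodic theorem, the right hand side tends to zero as $Y\to\infty$.
This is again a contradiction.

(2) Write $(0,b,c,n)=B_b(x_0,n-q_b(x_0))$.
There is a lattice $\Lambda\subset J$ such that, for every $\Delta$, the coefficient $A_\varphi(B_b(x,\Delta),1)$ is constant on $x_0+\Lambda$.
For small $t>0$, this coset has $\gg t^{-d}$ points with $\|x\|\leq t^{-1}$.
For these points and for $|\Delta|\leq t^{-2}$, the elements $B_b(tx,t^2\Delta)$ remain bounded.
Take $m=\beta^\vee(t)$ in (\ref{bessel}).
By (\ref{scaling}), (\ref{Bb}) and Lemma \ref{decay}, we obtain
\[
t^{2\ell+2-d}\sum_{|\Delta|\leq t^{-2}}|A_\varphi(B_b(x_0,\Delta),1)|^2\ll1. \qedhere
\]
\end{proof}

\subsection{Main theorem}

In the next two theorems, $\varphi$ is a quaternionic modular form of weight $\ell$, with $\ell\geq2$ and $\ell>d/2$.
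Their proofs are given in \S\ref{proofs}.

\begin{thm}\label{main}
If
\begin{equation}\label{small}
A_\varphi(B,g)=o\bigl(|Q(B)|^{\ell-d/2}\bigr)\qquad\text{for every }g\in G(\A_\fin),
\end{equation}
then $\varphi$ is cuspidal.
If $\ell\geq d+1$, then every cusp form of weight $\ell$ satisfies (\ref{small}).
\end{thm}

\begin{thm}\label{lines}
Suppose that $J$ is not almost anisotropic.
The following are equivalent, where $g$ ranges over $G(\A_\fin)$ and $b,c$ range over $J$ with $\N(b)\neq0$.
\begin{enumerate}
\item $\varphi$ is cuspidal.
\item $\sum_{|n|\leq X}|A_\varphi((0,b,c,n),g)|^2=O(X^k)$ for all $b,c,g$.
\item $\sum_{|n|\leq X}|A_\varphi((0,b,c,n),g)|=o(X^k)$ for all $b,c,g$.
\item $\varphi_{(0,b,0,0)}=0$ for all $b$.
\end{enumerate}
\end{thm}

\begin{cor}\label{hecke}
For $\ell\geq d+2$, the three conditions of Corollary \ref{intro_hecke} are equivalent.
\end{cor}

\begin{proof}
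Proposition \ref{cusp} (1) shows that (1) implies (2), and (2) clearly implies (3).
Since $(\ell+1)/2<\ell-d/2$, condition (3) implies (\ref{small}), and hence (1).
\end{proof}

\section{Degenerate Fourier coefficients and constant terms}

We now show that small non-degenerate coefficients force all degenerate coefficients to vanish.
By (\ref{invariance}), the condition $\varphi_B=0$ depends only on the $M(\Q)$-orbit of $B$.

\subsection{Fourier--Jacobi coefficients}

Put $V=U_{2\alpha+\beta}U_{3\alpha+\beta}U_\theta$.
For $b\in J$, let $\psi_b$ be the restriction to $V(\A)$ of the character attached to $(0,b,0,0)$, and put
\begin{equation}\label{FJ}
F_b(g)=\int_{[V]}\varphi(vg)\,\psi_b(v)^{-1}\,dv=\sum_{c\in J,\ n\in\Q}\varphi_{(0,b,c,n)}(g).
\end{equation}
The group $\SL_2^\beta$ centralizes $\g_{2\alpha+\beta}$ and preserves $\g_{3\alpha+\beta}\oplus\g_\theta$.
So it normalizes $V$ and fixes $\psi_b$.
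Consequently $F_b$ is left invariant under $\SL_2^\beta(\Q)$.
We write $w$ for the Weyl element of this group.

\begin{prop}\label{key}
Let $b\neq0$, and assume that $k_b:=\ell+1-d_b/2$ is positive.
Suppose that
\[
\sum_{0<|\Delta|\leq X}|A_\varphi(B_b(x,\Delta),g_\fin)|=o(X^{k_b})
\]
for every $x\in J_b$ and every $g_\fin\in G(\A_\fin)$.
Then $\varphi_{(0,b,0,0)}=0$.
\end{prop}

\begin{proof}
Fix $g=g_\infty g_\fin$, and abbreviate $A(x,\Delta)=A_\varphi(B_b(x,\Delta),g_\fin)$.
By Lemma \ref{square}, (\ref{scaling}) and (\ref{Bb}), we have for real $t>0$
\begin{equation}\label{expansion}
F_b(\beta^\vee(t)g)=t^{\ell+1}\sum_{x\in J_b,\ \Delta\in\Q}A(x,\Delta)\,\cW_{B_b(tx,t^2\Delta)}(g_\infty).
\end{equation}
By Lemma \ref{decay} and (\ref{Bb_norm}), the last factor is $O(e^{-\delta t(\|x\|+|\Delta|^{1/2})})$ for some $\delta>0$.

The support of $A$ lies in $\Lambda'\times D^{-1}\Z$, for a lattice $\Lambda'\subset J_b$ and an integer $D\geq1$.
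Moreover $A$ is periodic in $x$ under a sublattice $\Lambda$ of finite index.
Since $k_b>0$, the hypothesis gives
\[
S(X):=\sum_{x\in\Lambda'/\Lambda}\ \sum_{|\Delta|\leq X}|A(x,\Delta)|=o(X^{k_b}).
\]

We first let $t\to0$.
The sum of $e^{-\delta t\|x\|}$ over a coset of $\Lambda$ is $O(t^{-d_b})$.
Partial summation in $\Delta$ and dominated convergence give
\begin{equation}\label{t_to_0}
\|F_b(\beta^\vee(t)g)\|\ll t^{\ell+1-d_b}\int_0^\infty S(u^2/t^2)\,e^{-\delta u}\,du=o(t^{\ell+1-d_b-2k_b})=o(t^{-\ell-1}).
\end{equation}

Next we let $t\to\infty$.
By dominated convergence, only the term $(x,\Delta)=(0,0)$ of (\ref{expansion}) survives, so
\[
\varphi_{(0,b,0,0)}(g)=\lim_{t\to\infty}t^{-\ell-1}F_b(\beta^\vee(t)g).
\]
But $F_b(\beta^\vee(t)g)=F_b(\beta^\vee(t^{-1})wg)$.
By (\ref{t_to_0}), applied to $wg$ in place of $g$, the limit is zero.
\end{proof}

\begin{cor}\label{rank2}
Suppose that $k>0$ and that $\varphi_{(0,b,0,0)}=0$ whenever $\N(b)\neq0$.
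Then $\varphi_B=0$ for every degenerate $B=(0,b,c,n)$ with $b^\#\neq0$.
\end{cor}

\begin{proof}
By Lemma \ref{square} we may take $B=(0,b,0,\Delta)$.
If $\N(b)\neq0$, then $\Delta=0$ by (\ref{Bb}), and the hypothesis applies.
Now let $\N(b)=0$.
If $\Delta\neq0$, Lemma \ref{raise} (1) reduces us to the case just treated.
Hence all the sums in Proposition \ref{key} vanish for this $b$.
As $k_b\geq k>0$, that proposition settles the case $\Delta=0$.
\end{proof}

\subsection{The almost anisotropic case}

When $J$ is almost anisotropic, Lemma \ref{raise} (2) is not available.
We use the growth condition a second time instead, now for a coefficient along the stabilizer of an isotropic line.
Coefficients of this kind are the main tool in \cite{Mc}.

\begin{prop}\label{orthogonal}
Let $J$ be almost anisotropic and $\ell>d/2$.
Suppose that $\varphi$ satisfies (\ref{small}), and that $\varphi_{(0,b,0,0)}=0$ whenever $\N(b)\neq0$.
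Then $\varphi_{(0,b,0,\Delta)}=0$ whenever $b\neq0$, $b^\#=0$ and $\Delta\neq0$.
\end{prop}

\begin{proof}
Write $J=\Q\varepsilon\oplus J_0$.
Since $q$ is anisotropic, the elements with $b^\#=0$ are the multiples of $\varepsilon$.
Let $E$ be the space of polynomials on $J_0$ spanned by $q$ and the affine functions.
With the discriminant as quadratic form, it is a non-degenerate quadratic space of dimension $d+1$.
The formula $p_B(s\varepsilon+y)=s\,p_1(y)+p_2(y)$ identifies $W$ with the representation $\Q^2\otimes E$ of $M^1=\SL_2\times\Spin(E)$.

The element $(0,\tau\varepsilon,0,\Delta)$ has $p_1=0$ and $p_2=\tau q+\Delta$.
So it is a pure tensor, and $p_2$ is anisotropic if $\tau\Delta\neq0$.
For $c\neq0$ we have $(0,0,c,n)\sim(0,-c,0,0)$.
Lemmas \ref{square} and \ref{a=0} and Corollary \ref{rank2} therefore show that
\begin{equation}\label{pure}
\varphi_B=0\quad\text{for every degenerate $B$ which is not a pure tensor.}
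\end{equation}

We use the orthogonal model of $G$ (see \cite{P1}).
We have $G=\Spin(H_1\oplus H_2\oplus E)$, with hyperbolic planes $H_r=\langle e_r,e_{-r}\rangle$, and $P$ is the stabilizer of $\langle e_1,e_2\rangle$.
The elements of $W$ are the functionals
\[
[\eta,\xi]\colon\ e_1\wedge v+e_2\wedge v'\longmapsto(\eta,v)+(\xi,v'),\qquad \eta,\xi\in E.
\]
Up to a non-zero constant, $Q([\eta,\xi])$ is the Gram determinant of $\eta$ and $\xi$.
We must prove that $\varphi_{[\eta,0]}=0$ when $(\eta,\eta)\neq0$.
Fix such a vector $\eta$.

Let $y(x)\in M^1$ be the unipotent element of the factor $\SL_2$ which sends $e_2$ to $e_2+xe_1$.
For $t>0$, let $\lambda(t)\in M^+$ be the one-parameter subgroup which multiplies $e_{\pm2}$ by $t^{\pm1}$ and fixes $H_1\oplus E$.
Then
\[
[\eta,\xi]y(x)=[\eta,\xi+x\eta],\qquad[\eta,\xi]\lambda(t)=[\eta,t\xi],\qquad\nu(\lambda(t))=t.
\]
Let $F$ be the Fourier coefficient of $\varphi$ along the abelian group $\exp(e_1\wedge(H_2\oplus E))$, with respect to the character $\exp(e_1\wedge v)\mapsto\psi((\eta,v))$.
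Expanding along $U$ and unfolding, we get
\[
F(g)=\int_{\Q\bs\A}\sum_{\xi\in E}\varphi_{[\eta,\xi]}(y(x)g)\,dx=\sum_{\xi\in\eta^\perp}\int_\A\varphi_{[\eta,\xi]}(y(x)g)\,dx.
\]
By (\ref{scaling}) and a change of variable,
\begin{equation}\label{expansion2}
F(\lambda(t)g)=t^\ell\sum_{\xi\in\eta^\perp}A'(\xi)\int_\R\cW_{[\eta,t\xi+x\eta]}(g_\infty)\,dx,
\end{equation}
where $A'(\xi)=\int_{\A_\fin}A_\varphi([\eta,\xi],y(x)g_\fin)\,dx$.
The integral over $\R$ is $O(e^{-\delta t\|\xi\|})$ by Lemma \ref{decay}.

By (\ref{invariance}), there is an integer $D\geq1$ such that $A'(\xi)$ is a fixed multiple of
\[
\sum_{x\in\Q/D\Z}A_\varphi([\eta,\xi+x\eta],g_\fin).
\]
A term can be non-zero only if $\xi+x\eta$ lies in a fixed lattice.
Hence the number of non-zero terms is bounded, and $A'$ is supported on a lattice in the $d$-dimensional space $\eta^\perp$.
For $\xi\neq0$ the degenerate terms vanish by (\ref{pure}).
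The other terms have $|Q|\ll\|\xi\|^2$, and they are bounded for bounded $Q$ by Lemma \ref{reduction} (2).
Thus (\ref{small}) and $\ell>d/2$ give $A'(\xi)=o(\|\xi\|^{2\ell-d})$.

It follows from (\ref{expansion2}) that $F(\lambda(t)g)=o(t^{-\ell})$ as $t\to0$, and that
\[
\lim_{t\to\infty}t^{-\ell}F(\lambda(t)g)=I(g):=\int_\A\varphi_{[\eta,0]}(y(x)g)\,dx.
\]
Choose an anisotropic vector $v\in\eta^\perp$.
The Weyl element of $\Spin(H_2\oplus\Q v)\cong\SL_2$ is rational, inverts $\lambda(t)$, and fixes $e_1$ and $\eta$.
So $F$ is left invariant under it, and we conclude as in Proposition \ref{key} that $I=0$.

Finally, replace $g$ by $\exp(r\,e_2\wedge\eta)g$ with $r\in\A$.
We obtain
\[
\int_\A\psi\bigl(rx(\eta,\eta)\bigr)\,\varphi_{[\eta,0]}(y(x)g)\,dx=0\qquad\text{for all }r\in\A.
\]
The function $x\mapsto\varphi_{[\eta,0]}(y(x)g)$ is continuous and integrable, so it vanishes.
\end{proof}

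\subsection{Constant terms}

\begin{prop}\label{constant}
Let $\ell\geq2$.
Suppose that $\varphi_B=0$ for every degenerate $B=(0,b,c,n)$ with $b\neq0$.
Then $\varphi$ is cuspidal.
\end{prop}

\begin{proof}
\emph{Step 1: additional invariance of $\varphi_0$.}
If $c\neq0$, then $(0,0,c,n)\sim(0,-c,0,0)$.
So for $b=0$ the expansion (\ref{FJ}) reduces to
\[
F_0=\sum_{n\in\Q}\varphi_{(0,0,0,n)}.
\]
This function is left invariant under $U_{\alpha+\beta}(\A)V(\A)$.
It is also invariant under $w$, which exchanges $U_{\alpha+\beta}$ and $U_\alpha$.
Hence it is invariant under the adelic points of $U_\alpha U_{\alpha+\beta}V$, a group normalized by $U_\beta$.
Since $\varphi_0$ is the constant term of $F_0$ along $U_\beta$, it is left invariant under $U_\alpha(\A)$.
As $\varphi_0$ is also invariant under $\iota$, it is left invariant under $M^1(\R)$.

In particular, $K\cap M^1(\R)$ fixes the vectors $\varphi_0(\theta^\vee(t)g_\fin)$.
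Thus $\Phi_\pm=0$ in Theorem \ref{pollack} (2), and
\begin{equation}\label{homog}
\varphi_0(\beta^\vee(t)g)=t^{\ell+1}\varphi_0(g),\qquad t>0,\ g\in G(\A).
\end{equation}

\emph{Step 2: $\varphi_0=0$.}
Fix $g_\fin$.
For $h\in\SL_2^\beta(\A)$, put $F(h)=F_0(hg_\fin)$ and $f(h)=\varphi_0(hg_\fin)$.
Then $F$ is a smooth function of uniform moderate growth on $[\SL_2^\beta]$ with constant term $f$.
Hence $F-f$ is bounded on Siegel sets \cite[I.2.10]{MW}.
By (\ref{homog}) and $\ell+1>2$, the Eisenstein series $E(f)$ on $\SL_2^\beta$ converges absolutely, and $E(f)-f$ is also bounded on Siegel sets.
So $E(f)-F$ is bounded.
Its constant term is
\[
\mathcal Mf(h)=\int_{U_\beta(\A)}f(wuh)\,du,
\]
which satisfies $\mathcal Mf(\beta^\vee(t)h)=t^{1-\ell}\mathcal Mf(h)$.
A bounded function with this property is zero.
Thus $\mathcal Mf=0$.

We claim that this forces $f=0$.
The standard generator of $\mathfrak{so}_2\subset\mathfrak{sl}_2^\beta$ has the eigenvalues $0,\pm i,\pm2i$ on $\g_\C$.
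The eigenvectors for $\pm2i$ lie in the non-compact part of $\mathfrak{sl}_2^\beta\otimes\C$.
So only $0$ and $\pm i$ can occur on $\mathfrak{su}_2\otimes\C$.
As $\V_\ell$ is a quotient of $\mathrm{Sym}^\ell(\mathfrak{su}_2\otimes\C)$, all weights $r$ of $\mathrm{SO}(2)$ on $\V_\ell$ satisfy $|r|\leq\ell$.

The components of $f$ are therefore finite sums of vectors of such weights in the principal series with normalized inducing characters $\chi|\cdot|^\ell$, where $\chi$ has finite order.
On each of these, $\mathcal M$ is a convergent product of local intertwining operators.
At a finite place the principal series is irreducible because $\ell>1$, so the local operator, being non-zero, is injective.
At the real place, the operator acts in weight $r$ by a non-zero multiple of
\[
\Gamma(\ell)\Big/\Gamma\Bigl(\frac{\ell+1+r}2\Bigr)\Gamma\Bigl(\frac{\ell+1-r}2\Bigr),
\]
and this is not zero for $|r|\leq\ell$.
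The claim follows.
Hence $\varphi_0(g_\fin)=0$ for all $g_\fin$, and Step 1 gives $\varphi_0=0$.

\emph{Step 3: all degenerate coefficients vanish.}
Since $f=0$, the function $F$ is bounded.
So are its Fourier coefficients $\varphi_{(0,0,0,n)}(\beta^\vee(t)g_\fin)$, as functions of $t>0$.
For $n\neq0$, the $v_\ell$-coordinate of $\cW_{(0,0,0,n)}(\beta^\vee(t))$ has absolute value $t^{\ell+1}K_\ell(2\pi|n|t^2)$.
This grows like $t^{1-\ell}$ as $t\to0$.
Thus $\varphi_{(0,0,0,n)}=0$.
By Lemma \ref{a=0}, we now have $\varphi_B=0$ for every degenerate $B$.

\emph{Step 4: cuspidality.}
Choose a maximal split torus in $M$, and a minimal parabolic subgroup of $G$ which contains it and lies in $P$.
Let $P'=M'U'$ be a proper standard parabolic subgroup, defined by a dominant cocharacter $\lambda$.
Since $\theta$ is the highest root, we have $\langle\theta,\lambda\rangle>0$, and so $U_\theta\subset U\cap U'$.
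The constant term of $\varphi$ along $U\cap U'$ is the sum of the $\varphi_B$ over those $B$ which are fixed by $\lambda$.
Such an element satisfies $Q(B)=t^{2\langle\theta,\lambda\rangle}Q(B)$ for all $t$, so it is degenerate.
Hence the constant term along $U\cap U'$ vanishes, and so does the constant term along $U'$.
\end{proof}

\subsection{Proofs of Theorem \ref{lines} and Theorem \ref{main}}\label{proofs}

Note that the assumption $\ell>d/2$ means $k>1$.

\begin{proof}[Proof of Theorem \ref{lines}]
Proposition \ref{cusp} (2) shows that (1) implies (2).
By the Cauchy--Schwarz inequality, (2) bounds the sum in (3) by $O(X^{(k+1)/2})$, which is $o(X^k)$.
Proposition \ref{key} shows that (3) implies (4).

Assume (4).
Corollary \ref{rank2} covers the degenerate elements $(0,b,c,n)$ with $b^\#\neq0$.
Let $b\neq0$ and $b^\#=0$.
By Lemma \ref{raise} (2) and Corollary \ref{rank2}, we have $\varphi_{(0,b,0,\Delta)}=0$ for $\Delta\neq0$.
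Proposition \ref{key} extends this to $\Delta=0$.
In view of Lemma \ref{square}, Proposition \ref{constant} applies, and $\varphi$ is cuspidal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (\ref{small}), and let $\N(b)\neq0$.
By (\ref{Bb}), we have $A_\varphi(B_b(x,\Delta),g)=o(|\Delta|^{k-1})$.
Proposition \ref{key} gives $\varphi_{(0,b,0,0)}=0$.
If $J$ is not almost anisotropic, then $\varphi$ is cuspidal by Theorem \ref{lines}.
Otherwise we repeat the last paragraph of the preceding proof, with Proposition \ref{orthogonal} in place of Lemma \ref{raise} (2).

If $\ell\geq d+1$, then $(\ell+1)/2\leq\ell-d/2$, and the converse follows from Proposition \ref{cusp} (1).
\end{proof}

\section{Eisenstein series and optimality of the exponent}

In this last section we construct non-cuspidal forms whose coefficients lie at the limit allowed by Theorem \ref{main}.
They are degenerate Heisenberg Eisenstein series, of the kind studied in \cite{GGS,P2}.

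\subsection{Definition and basic properties}

Put $s_0=d+2$, and let $\ell+1\geq s_0$.
For a Hecke character $\chi$ of finite order, let $I(\chi,s)$ be the representation of $G(\A)$ induced from the character $\chi(\nu)|\nu|^s$ of $P(\A)$, without normalization.
Extend $|\nu|$ to a function $H$ on $G(\A)$ by means of an Iwasawa decomposition.

Let $f_\infty\in S_0$ be the function singled out in Theorem \ref{pollack} (2).
The element $\beta^\vee(-1)\in K$ normalizes $K\cap M^1(\R)$, so it acts on $v_0$ by a sign.
Choose $\chi$ with this sign at infinity, and choose a prime $p$ with $\chi_p=1$.
Let $f_\fin=\bigotimes_vf_v$ be a non-zero vector in the finite part of $I(\chi,\ell+1)$.

When $\ell+1=s_0$ we impose one more condition.
The local representation $I_p(1,s_0)$ is dual to $C^\infty(P(\Q_p)\bs G(\Q_p))$.
By the Langlands classification, its only irreducible quotient is the trivial representation.
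We choose $f_p\neq0$ in the kernel of the map to this quotient.

Put
\[
f_s=H^{s-\ell-1}\cdot(f_\infty\otimes f_\fin),\qquad E(g,f_s)=\sum_{\gamma\in P(\Q)\bs G(\Q)}f_s(\gamma g).
\]
The series converges absolutely for $\mathrm{Re}(s)>s_0$.
It continues meromorphically, with values in the functions of uniform moderate growth \cite{BL}.

\begin{lem}\label{eis}
The series $E(g,f_s)$ is holomorphic at $s=\ell+1$.
Its value there is a non-cuspidal quaternionic modular form of weight $\ell$.
\end{lem}

\begin{proof}
For $\ell+1>s_0$, holomorphy and the equation $D_\ell E=0$ follow from absolute convergence.

Let $\ell+1=s_0$.
The Eisenstein series of $H^s$ has a simple pole at $s_0$ with constant residue \cite[\S2]{FMT}.
For real $s>s_0$ it majorizes the Eisenstein series of every flat section of $I(\chi,s)$, up to a constant.
So each of these has at most a simple pole at $s_0$, and its residue is a bounded function.
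Fix the components away from $p$.
Then the residue defines an intertwining map from $I_p(1,s_0)$ to $L^2([G])$.
Its image is admissible and unitary, hence semisimple, and so the map kills $f_p$.
Thus the Eisenstein series of any $K$-finite flat section with finite part $f_\fin$ is holomorphic at $s_0$.
Since $D_\ell$ has order one and $D_\ell f_\infty=0$, we have $D_\ell f_s=(s-s_0)f'_s$ for such a section $f_s'$.
Therefore $D_\ell E(\,\cdot\,,f_{s_0})=0$.

It remains to show, in both cases, that the constant term along $U$ is non-zero.
By the Bruhat decomposition it is the sum of $f_s$ and of one term for each double coset $P\sigma P\neq P$.
Here $\sigma$ is a representative of minimal length in the relative Weyl group.
Under $\theta^\vee(t)$, that term is homogeneous of degree $\langle\sigma(s\theta-\rho)+\rho,\theta^\vee\rangle$, where $\rho$ is half the sum of the positive roots.
For real $s\geq s_0$, the weight $s\theta-\rho$ is conjugate under the Weyl group of $M$ to the regular dominant weight $\rho+(s-s_0)\theta$.
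So these degrees are strictly smaller than the degree $2s$ of $f_s$, and the other terms cannot cancel $f_{\ell+1}$.
\end{proof}

\subsection{Fourier coefficients}

\begin{thm}\label{sharp}
Let $\varphi=E(\,\cdot\,,f_{\ell+1})$ be the non-cuspidal form of Lemma \ref{eis}, and let $g\in G(\A_\fin)$.
\begin{enumerate}
\item If $\ell\geq d+2$, then $A_\varphi(B,g)=O(|Q(B)|^{\ell-d/2})$.
\item If $\ell=d+1$, then $A_\varphi(B,g)=O(|Q(B)|^{(\ell+1)/2+\epsilon})$ for every $\epsilon>0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $Q(B)\neq0$ and $\mathrm{Re}(s)>s_0$.
A cell $P\sigma P$ contributes to the $B$-th coefficient $E_B$ only if some $B'\sim B$ is trivial on $U\cap\sigma^{-1}P\sigma$.
Put $\lambda=\sigma^{-1}\theta^\vee$.
Then all weights of $B'$ pair negatively with $\lambda$, so $B'\lambda(t)=O(t^{-1})$ as $t\to\infty$.
Since $Q(B'\lambda(t))=t^{2\langle\theta,\lambda\rangle}Q(B')$, we get $\langle\theta,\lambda\rangle\leq-2$.
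This means that $\lambda=-\theta^\vee$, so the cell is the open one.
Let $w_\theta$ represent the reflection in $\theta$.
For $m\in M^+$ we obtain
\begin{equation}\label{bigcell}
\|E_B(mg,f_s)\|\leq\int_{U(\A)}\|f_s(w_\theta umg)\|\,du\ll\nu(m)^{s_0-\mathrm{Re}(s)}.
\end{equation}
The implied constant does not depend on $B$, $m$ or $\mathrm{Im}(s)$.

(1) Take $s=\ell+1$, and choose $m$ with $Bm=B_0$.
By (\ref{normalize}) and (\ref{bigcell}),
\[
A_\varphi(B,g)\ll\nu(m)^{d-2\ell}\ll|Q(B)|^{\ell-d/2}.
\]

(2) By Lemma \ref{reduction} (2), we may assume that $Bm=B_0$ with $\|m^{\pm1}\|\ll|Q(B)|^C$.
Choose a closed disc $\mathcal D$ centered at $s_0$ on which $E(\,\cdot\,,f_s)$ is holomorphic, and put $\phi_B(s)=E_B(mg,f_s)$.
Uniform moderate growth gives $\|\phi_B\|\ll|Q(B)|^{C'}$ on $\mathcal D$, with $C'$ independent of $B$.
For small $\eta>0$, (\ref{bigcell}) gives $\|\phi_B\|\ll_\eta|Q(B)|^{\eta/2}$ on the chord $\mathrm{Re}(s)=s_0+\eta$.

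We apply the two-constants theorem to the part of $\mathcal D$ on the left of this chord.
Let $\varpi(\eta)$ be the harmonic measure of its circular boundary, as seen from $s_0$.
Then
\[
\|\phi_B(s_0)\|\ll_\eta|Q(B)|^{\eta/2+C'\varpi(\eta)}.
\]
Since $\varpi(\eta)\to0$ as $\eta\to0$, the assertion follows from (\ref{normalize}).
\end{proof}

\begin{rem}\label{one_cusp}
Let $\ell\geq d+2$.
Choose $f_\fin$ and $u\in U_\theta(\A_\fin)$ such that $f_\fin$ is not fixed by $u$.
The form $\varphi(g)-\varphi(gu)$ is the Eisenstein series of a non-zero section, so it is not cuspidal by the proof of Lemma \ref{eis}.
On the other hand, all its Fourier coefficients at $g_\fin=1$ vanish, because every character of $U$ is trivial on $U_\theta$.
Hence, for general level, the conditions in Theorem \ref{main} and Corollary \ref{hecke} cannot be tested at a single cusp.
\end{rem}

\begin{thebibliography}{99}

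\bibitem{BL} J. Bernstein and E. Lapid, \emph{On the meromorphic continuation of Eisenstein series}, J. Amer. Math. Soc. \textbf{37} (2024).

\bibitem{BD1} S. B\"ocherer and S. Das, \emph{Characterization of Siegel cusp forms by the growth of their Fourier coefficients}, Math. Ann. \textbf{359} (2014).

\bibitem{BD2} S. B\"ocherer and S. Das, \emph{Cuspidality and the growth of Fourier coefficients of modular forms}, J. Reine Angew. Math. \textbf{741} (2018).

\bibitem{BK} S. B\"ocherer and W. Kohnen, \emph{On the Fourier coefficients of Siegel modular forms}, Nagoya Math. J. \textbf{234} (2019).

\bibitem{Bo} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, Paris, 1969.

\bibitem{FMT} J. Franke, Yu. I. Manin and Yu. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. \textbf{95} (1989).

\bibitem{GGS} W. T. Gan, B. Gross and G. Savin, \emph{Fourier coefficients of modular forms on $G_2$}, Duke Math. J. \textbf{115} (2002).

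\bibitem{GW} B. Gross and N. Wallach, \emph{On quaternionic discrete series representations, and their continuations}, J. Reine Angew. Math. \textbf{481} (1996).

\bibitem{Ho} S. Horinaga, \emph{Nearly holomorphic automorphic forms on $\mathrm{Sp}_{2n}$ with sufficiently regular infinitesimal characters and applications}, arXiv preprint (2020).

\bibitem{KM} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2 \textbf{171} (1996).

\bibitem{Ko} W. Kohnen, \emph{On certain generalized modular forms}, Funct. Approx. Comment. Math. \textbf{43} (2010).

\bibitem{KoM} W. Kohnen and Y. Martin, \emph{A characterization of degree two Siegel cusp forms by the growth of their Fourier coefficients}, Forum Math. \textbf{26} (2014).

\bibitem{Mc} F. McGlade, \emph{On the vanishing and cuspidality of $D_4$ modular forms}, arXiv:2601.21071.

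\bibitem{MW} C. M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge University Press, 1995.

\bibitem{P1} A. Pollack, \emph{The Fourier expansion of modular forms on quaternionic exceptional groups}, Duke Math. J. \textbf{169} (2020); arXiv:1804.06975.

\bibitem{P2} A. Pollack, \emph{The minimal modular form on quaternionic $E_8$}, J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1810.04595.

\bibitem{P3} A. Pollack, \emph{Automatic convergence and arithmeticity of modular forms on exceptional groups}, arXiv:2408.09519.

\bibitem{Wa} N. Wallach, \emph{Generalized Whittaker vectors for holomorphic and quaternionic representations}, Comment. Math. Helv. \textbf{78} (2003).

\bibitem{We} R. Weissauer, \emph{Vektorwertige Siegelsche Modulformen kleinen Gewichtes}, J. Reine Angew. Math. \textbf{343} (1983).

\end{thebibliography}

\end{document}
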